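\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\g}{\mathfrak g}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\mathtt d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Hom}{\operatorname{Hom}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{A Direct Proof of the Integrability \\ of Positive Analytic Functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a $1$-connected BCH--Lie group with Lie algebra $\g$, for instance a
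Banach--Lie group. We give a short proof of Neeb's theorem realizing positive
analytic functionals on $U_\C(\g)$ by analytic vectors of unitary representations
of $G$. We sum the exponential series of a single vector and let $G$ act on the
resulting local orbit by translations. The proof uses no commutator estimates,
no selfadjointness theory and no Baker--Campbell--Hausdorff formula.
It needs only positivity and a Cauchy estimate, both of which are necessary.

Integrability criteria for $*$-representations of $\g$ and the extension
theorem for local analytic positive definite functions are short consequences.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a $1$-connected (connected and simply connected) BCH--Lie group with
Lie algebra $\g$, and let $U_\C(\g)$ be the complex enveloping algebra, with the
involution given by $x^*=-x$ for $x\in\g$. If $v$ is an analytic vector of a
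unitary representation $\pi$ of $G$, then the functional
$\lambda(D)=\la\dd\pi(D)v,v\ra$ satisfies
\begin{equation}\label{eq:intro}
\lambda(D^*D)\ge 0\quad\mbox{and}\quad |\lambda(x^n)|\le C\,n!\,p(x)^n
\qquad (D\in U_\C(\g),\ x\in\g,\ n\in\N_0)
\end{equation}
for some constant $C$ and some continuous seminorm $p$ on $\g$. Recovering $\pi$
from $\lambda$ is a non-commutative moment problem. In finite dimensions it
belongs to the theory of analytic vectors developed in \cite{Nel59}, \cite{Go69},
\cite{Da71} and \cite{FSSS72}.

In infinite dimensions it is the subject of the main theorem of Neeb's paper
\cite[Thm.~6.10, Cor.~6.11]{Ne11}. That theorem integrates every positive analytic
functional if $G$ is Banach. For a general BCH--Lie group it assumes that all
translates of $\lambda$ under $U(\g)$ have a common radius of convergence with
respect to one seminorm, and shows this to be automatic if $\lambda$ is analytic
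for a submultiplicative seminorm. Neeb works in the GNS module
$\cD_\lambda=U_\C(\g)v$, in four stages:
\begin{description}
\item[\rm(i)] A recursive estimate for symmetrized products shows that the
exponential series of all vectors in $\cD_\lambda$ converge on a common
$0$-neighborhood (\cite[Thm.~3.6, Prop.~6.5]{Ne11}).
\item[\rm(ii)] The theorems of Nelson and Stone produce unitary one-parameter
groups.
\item[\rm(iii)] The Baker--Campbell--Hausdorff formula shows that they form a
local representation (\cite[Lemma~6.7]{Ne11}).
\item[\rm(iv)] The monodromy principle makes this representation global.
\end{description}

Later work also proceeds by exponentiating unbounded operators. For Banach--Lie
groups, Merigon \cite{Me11} replaces (iii) by commutation relations and a
differential equation. His criterion in terms of analytic vectors requires an
invariant domain of such vectors and uses (ii). Neeb and Salmasian
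\cite[Thm.~7.3]{NS13} modify the method of \cite{Ne11} to characterize the
functionals of analytic vectors for Fr\'echet--BCH--Lie groups and supergroups.
For Fr\'echet--BCH--Lie groups one can also pass from $\lambda$ to a local
positive definite function (\cite[Thm.~B.6]{Ne14}) and extend it by
\cite[Thm.~7.3]{Ne11}, whose proof again rests on (ii)--(iv).

Our proof dispenses with (i)--(iii). We put $\eta(\exp x):=\sum_n x^nv/n!$ for the
cyclic vector $v$ alone. Comparing derivatives gives
$\la\eta(g),\eta(h)\ra=\la\eta(h^{-1}g),v\ra$, so that left translations preserve
the scalar products of the vectors $\eta(a)$. These vectors span a dense subspace
even if $a$ is confined to an arbitrarily small $\1$-neighborhood. Hence
$$\pi(g)\eta(a):=\eta(ga)$$
defines everywhere defined isometries, and their multiplicativity is the
associative law of~$G$. In this way \eqref{eq:intro} is seen to be sufficient on
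every $1$-connected BCH--Lie group, with no Fr\'echet or submultiplicativity
assumption.

Several ingredients come from earlier work, although we prove them here.
The estimate for $\|x^nv\|$ and the totality of a local orbit appear in
\cite[Prop.~6.3, Lemma~6.9]{Ne11}. Our formula for $\la\eta(g),\eta(h)\ra$ is a
variant of the comparison of Taylor series in \cite[Lemma~6.7]{Ne11}, and is close
to \cite[Thm.~B.6]{Ne14}. Translating the vectors of an invariant kernel is the
classical GNS construction; see \cite[Sect.~3.2]{JPT15} for local versions.
What we add is the observation that the local orbit and its totality are available
before any operator has been exponentiated, and that they already define the
representation.

Section~\ref{sec:2} lists the general facts that we quote, and
Section~\ref{sec:3} relates the estimate in \eqref{eq:intro} to the hypotheses of
\cite{Ne11}. The main result is Theorem~\ref{thm:main} in Section~\ref{sec:4}.
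From it we derive the integrability of $*$-representations
(Theorem~\ref{thm:rep}) and, in Section~\ref{sec:5}, the extension theorem.
No result of \cite{Ne11} is used in the proofs.

\section{BCH--Lie groups}\label{sec:2}

This section fixes the setting. Locally convex spaces are Hausdorff, and scalar
products are linear in the first argument.

\begin{defn}
(a) A map between open subsets of real locally convex spaces is {\it analytic} if
it extends locally to a complex analytic map between open subsets of the
complexifications (\cite{Mil84}, \cite{Gl02}).

(b) A {\it BCH--Lie group} is an analytic Lie group $G$, modeled on a locally
convex space, with an exponential function $\exp\colon\g\to G$ that restricts to
an analytic diffeomorphism from an open $0$-neighborhood onto an open
$\1$-neighborhood. Every Banach--Lie group is of this kind.

(c) A vector $v$ in a unitary representation $(\pi,\cH)$ of $G$ is {\it smooth},
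resp., {\it analytic} if the map $\pi^v(g):=\pi(g)v$ has this property. We then
put $\dd\pi(x)v:=\frac{d}{dt}\big|_{t=0}\pi(\exp tx)v$.
\end{defn}

We use the following basic facts of calculus (\cite[Sect.~2]{Gl02}, \cite{BS71a},
\cite[Sect.~6]{BS71b}). Analytic maps are smooth, and their compositions and
derivatives are analytic. For maps with values in a Banach space, a homogeneous
polynomial that is bounded on a $0$-neighborhood is continuous, a uniform limit of
holomorphic maps is holomorphic, and an analytic map on a connected manifold is
zero if it vanishes on a non-empty open set. The only global tool is the following
theorem, which also underlies the earlier proofs.

\begin{thm}[Monodromy Principle; {\cite[Ch.~II, \S VII]{Ch46}}]\label{thm:mono}
Let $G$ be a connected, locally arcwise connected and simply connected topological
group and $V$ a connected symmetric open $\1$-neighborhood. If a map $f$ from $V$
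to a group satisfies $f(gh)=f(g)f(h)$ whenever $g,h,gh\in V$, then it extends to a
homomorphism on $G$.
\end{thm}

From now on $G$ is a BCH--Lie group with Lie algebra $\g$. Consider smooth
functions $f$ on an open $\1$-neighborhood with values in a complex Banach space.
By the definition of its bracket, $\g$ acts on them through the left invariant
vector fields $(xf)(g)=\frac{d}{dt}\big|_{t=0}f(g\exp tx)$. The resulting action
of $U_\C(\g)$ preserves analyticity, commutes with left translations, and satisfies
\begin{equation}\label{eq:partial}
(y^mx^nf)(\1)=\partial_s^m\partial_t^n\big|_{s=t=0}\,f(\exp sy\,\exp tx)
\quad\mbox{for}\quad x,y\in\g.
\end{equation}

\begin{lem}\label{lem:powers}
{\rm(a)} The powers $x^n$, $x\in\g$, $n\in\N_0$, span $U_\C(\g)$.

{\rm(b)} An analytic function $f$ on a connected open $\1$-neighborhood is
determined by the values $(x^nf)(\1)$, $x\in\g$, $n\in\N_0$.
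\end{lem}

\begin{proof}
(a) The sum $\sum_{\sigma\in S_n}x_{\sigma(1)}\cdots x_{\sigma(n)}$ lies in the
span of the powers, being the coefficient of $t_1\cdots t_n$ in
$(t_1x_1+\cdots+t_nx_n)^n$. It differs from $n!\,x_1\cdots x_n$ by products of
fewer than $n$ elements of $\g$, so induction on $n$ applies.

(b) These values are the derivatives at $0$ of the analytic curves
$t\mapsto f(\exp tx)$. They determine $f\circ\exp$ on a convex $0$-neighborhood,
hence $f$ near $\1$, hence $f$.
\end{proof}

\section{Uniformly analytic functionals}\label{sec:3}

Here we check that the estimate in \eqref{eq:intro} holds under each of the
hypotheses of \cite[Thm.~6.10, Cor.~6.11]{Ne11}, and that it is necessary.
The arguments are standard for power series (cf.\ \cite[Sect.~5]{BS71b},
\cite[Prop.~3.4]{Ne11}).

\begin{defn}
Let $\lambda\colon U_\C(\g)\to\C$ be linear.

(a) As in \cite{Ne11}, $\lambda$ is {\it analytic} if all the forms
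$\lambda_n(x_1,\ldots,x_n):=\lambda(x_1\cdots x_n)$ on $\g^n$ are continuous and
$\sum_n\lambda(x^n)/n!$ converges for each $x$ in some $0$-neighborhood.

(b) We call $\lambda$ {\it uniformly analytic} if there are a constant $C$ and a
continuous seminorm $p$ on $\g$ with
\begin{equation}\label{eq:cauchy}
|\lambda(x^n)|\le C\,n!\,p(x)^n\quad\mbox{for}\quad x\in\g,\ n\in\N_0.
\end{equation}
By homogeneity, it suffices that $|\lambda(x^n)|\le C\,n!$ whenever $p(x)\le1$.
\end{defn}

\begin{rem}\label{rem:hyp}
Either hypothesis of \cite[Thm.~6.10]{Ne11} includes that $\lambda$ itself belongs
to a space $\Hom(U(\g),\C)_{\omega,p,r}$ with $r>0$. By the definition of that
space, $C:=\sum_n\|\lambda_n^s\|_p\,t^n/n!$ is finite for $0<t<r$, where
$\|\lambda_n^s\|_p$ is the norm of the symmetrization of $\lambda_n$ with respect
to $p$. So \eqref{eq:cauchy} holds with the seminorm $p/t$.
\end{rem}

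\begin{lem}\label{lem:poly}
If $P$ is a complex homogeneous polynomial of degree $n$ on $\g_\C$ with values in
a complex Banach space, continuous or not, then
$$\|P(x+iy)\|\le 2^n\max_{\theta\in\R}\|P(a+x\cos\theta+y\sin\theta)\|
\quad\mbox{for}\quad a,x,y\in\g.$$
\end{lem}

\begin{proof}
Since
$x\cos\theta+y\sin\theta=\frac12e^{-i\theta}(x+iy)+\frac12e^{i\theta}(x-iy)$,
the coefficient of $e^{-in\theta}$ in the trigonometric polynomial on the right is
$2^{-n}P(x+iy)$. Fourier coefficients are bounded by the maximum norm.
\end{proof}

\begin{prop}\label{prop:unif}
{\rm(a)} If $\g$ is a Baire space, then every analytic functional $\lambda$ is
uniformly analytic.

{\rm(b)} If $\phi$ is a complex-valued analytic function on an open
$\1$-neighborhood of $G$, then $D\mapsto(D\phi)(\1)$ is uniformly analytic.
\end{prop}

\begin{proof}
(a) The closed sets $A_k:=\{x\in\g: |\lambda(x^n)|\le n!\,k^n\mbox{ for all }n\ge1\}$,
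$k\in\N$, cover $\g$, because each series $\sum_n t^n\lambda(x^n)/n!$ has a positive
radius of convergence. So some $A_k$ contains a ball $\{a+x: q(x)\le1\}$ of a
continuous seminorm $q$. Lemma~\ref{lem:poly} with $y=0$ gives
$|\lambda(x^n)|\le n!\,(2k)^n$ for $q(x)\le1$ and $n\ge1$. Take $p:=2kq$.

(b) Near $0$, the function $\phi\circ\exp$ has a holomorphic extension $f$ that is
bounded by some $C$. Choose $p$ such that its domain contains $\zeta x$ whenever
$|\zeta|\le1$ and $p(x)\le1$. For these $x$, Cauchy's inequality for
$\zeta\mapsto f(\zeta x)$ reads $|(x^n\phi)(\1)|\le C\,n!$.
\end{proof}

\section{Integration of positive functionals}\label{sec:4}

We now construct the group representation from the orbit of one vector.

\begin{defn}
(a) A {\it $*$-representation} $(\rho,\cD)$ of $\g$ is a representation by
skew-symmetric operators on a complex pre-Hilbert space $\cD$. We extend it to
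$U_\C(\g)$, write $Dw$ for $\rho(D)w$, and put $\lambda_w(D):=\la Dw,w\ra$.

(b) A functional $\lambda$ is {\it positive} if $\lambda(D^*D)\ge0$ for all
$D\in U_\C(\g)$. Dividing $U_\C(\g)$ by the null space of the form
$\lambda(D_2^*D_1)$ then gives a pre-Hilbert space $\cD_\lambda$, with completion
$\cH_\lambda$, on which left multiplication defines a $*$-representation
$\rho_\lambda$ (\cite[Thm.~8.6.2]{Sch90}). The class $v$ of $1$ satisfies
$\cD_\lambda=U_\C(\g)v$ and $\lambda_v=\lambda$. These two properties determine
$(\rho_\lambda,\cD_\lambda,v)$ up to a unique isometric isomorphism.
\end{defn}

\begin{thm}[Integrability of functionals]\label{thm:main}
Let $G$ be a $1$-connected BCH--Lie group and $\lambda$ a positive, uniformly
analytic functional on $U_\C(\g)$. Then $\cH_\lambda$ carries exactly one unitary
representation $\pi$ of $G$ such that all vectors in $\cD_\lambda$ are analytic and
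$$\dd\pi(x)|_{\cD_\lambda}=\rho_\lambda(x)\quad\mbox{for}\quad x\in\g.$$
In particular, $\lambda(D)=\la\dd\pi(D)v,v\ra$ for the analytic vector $v$.
\end{thm}

\begin{proof}
{\bf Step 1: The local orbit.} For $x\in\g$, skew-symmetry, \eqref{eq:cauchy} and
$(2n)!\le4^n(n!)^2$ give
\begin{equation}\label{eq:norm}
\|x^nv\|=|\lambda(x^{2n})|^{1/2}\le\sqrt C\,n!\,\big(2p(x)\big)^n.
\end{equation}
By Lemma~\ref{lem:poly}, $\|z^nv\|/n!\le\sqrt C\,2^{-n}$ for all $z=x+iy\in\g_\C$
with $p(x)+p(y)<\frac18$. On this open set $\sum_n z^nv/n!$ is thus a uniformly
convergent series of continuous polynomials, hence holomorphic. Therefore
$$\eta(\exp x):=\sum_{n=0}^\infty\frac{x^nv}{n!},\qquad x\in\g\mbox{ near }0,$$
defines an analytic map $\eta\colon W\to\cH_\lambda$ on an open
$\1$-neighborhood $W$. We have
\begin{equation}\label{eq:jet}
(D\eta)(\1)=Dv\quad\mbox{for}\quad D\in U_\C(\g),
\end{equation}
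because this is clear for $D=x^n$ and the powers span $U_\C(\g)$. A vector
orthogonal to $\eta(a)$ for all $a$ near $\1$ is orthogonal to all these
derivatives, hence to $\cD_\lambda$, and so it is zero. Thus
\begin{equation}\label{eq:total}
\eta(N)\mbox{ spans a dense subspace for every $\1$-neighborhood }N\subseteq W.
\end{equation}

{\bf Step 2: Its scalar products.} Choose a convex symmetric open $0$-neighborhood
$B\subseteq\g$ so small that $V:=\exp B$ is open and $VV\subseteq W$. For
$x,y\in B$, the functions
$$\la\eta(\exp tx),\eta(\exp sy)\ra\quad\mbox{and}\quad
\la\eta(\exp(-sy)\exp tx),v\ra$$
are real analytic on the open rectangle $\{(s,t)\in\R^2: sy,tx\in B\}$. By
\eqref{eq:partial} and \eqref{eq:jet}, their derivatives
$\partial_s^m\partial_t^n$ at $(0,0)$ are
$$\la x^nv,y^mv\ra\quad\mbox{and}\quad\la(-y)^mx^nv,v\ra.$$
These agree by skew-symmetry, so the two functions coincide. At $s=t=1$ we obtain
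\begin{equation}\label{eq:gram}
\la\eta(a),\eta(b)\ra=\la\eta(b^{-1}a),v\ra\quad\mbox{for}\quad a,b\in V.
\end{equation}

{\bf Step 3: Translations.} Let $g\in V$. By \eqref{eq:gram}, we have
$\la\eta(ga),\eta(gb)\ra=\la\eta(a),\eta(b)\ra$ for all $a,b$ in the
$\1$-neighborhood $V\cap g^{-1}V$. In view of \eqref{eq:total}, there is a unique
linear isometry $\pi(g)\colon\cH_\lambda\to\cH_\lambda$ with
$$\pi(g)\eta(a)=\eta(ga)\quad\mbox{for}\quad a\in V\cap g^{-1}V.$$
If $g,h,gh\in V$, then $a$, $ha$ and $gha$ lie in $V$ for all $a$ near $\1$, and
$$\pi(g)\pi(h)\eta(a)=\eta(gha)=\pi(gh)\eta(a).$$
Hence $\pi(g)\pi(h)=\pi(gh)$, again by \eqref{eq:total}. In particular,
$\pi(g)\pi(g^{-1})=\pi(\1)$ is the identity, so $\pi(g)$ is unitary. By
Theorem~\ref{thm:mono}, $\pi$ extends to a homomorphism from $G$ to the unitary
group of $\cH_\lambda$.

{\bf Step 4: The derived representation.} Since $\eta(\1)=v$, we have
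$\pi^v(ga)=\pi(g)\eta(a)$ for $g\in G$ and $a\in V$. Thus $\pi^v$ is analytic on
$G$. Applying $D\in U_\C(\g)$ in the variable $a$ at $\1$ and using
\eqref{eq:jet}, we find
$$(D\pi^v)(g)=\pi(g)Dv.$$
So the orbit map of $Dv$ is the analytic function $D\pi^v$, and
$\dd\pi(x)Dv=(xD\pi^v)(\1)=xDv$. As $\cD_\lambda$ is dense, $\pi$ is also strongly
continuous.

Finally, in any representation as in the theorem, the orbit map $f$ of a vector
$w\in\cD_\lambda$ is analytic with $(x^nf)(\1)=x^nw$. Uniqueness therefore follows
from Lemma~\ref{lem:powers}(b).
\end{proof}

By Remark~\ref{rem:hyp}, this theorem applies under either hypothesis of
\cite[Thm.~6.10]{Ne11}, and it has the same conclusion. Together with
Proposition~\ref{prop:unif} it gives the following corollary, whose first part
contains \cite[Cor.~6.11]{Ne11}.

\begin{cor}\label{cor:main}
Let $G$ be a $1$-connected BCH--Lie group.

{\rm(a)} If $\g$ is a Baire space, for instance a Banach or Fr\'echet space, then
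the conclusion of Theorem~\ref{thm:main} holds for every positive analytic
functional.

{\rm(b)} A functional on $U_\C(\g)$ has the form $\la\dd\pi(\cdot)v,v\ra$ for an
analytic vector $v$ of a unitary representation of $G$ if and only if it is
positive and uniformly analytic.
\end{cor}

Part (a) fails without an assumption on $\g$, so a seminorm condition such as
\eqref{eq:cauchy} or the one in \cite[Thm.~6.10]{Ne11} cannot be omitted in general.

\begin{ex}\label{ex:arens}
Let $G=\g$ be the additive group $L^\infty([0,1],\R)$, topologized by the
$L^k$-norms, $k\in\N$. Let $\rho(f)w:=ifw$ on
$\cD:=L^\infty([0,1],\C)\subseteq L^2([0,1],\C)$, and let $\lambda$ be the positive
functional of the constant function $1$. The forms $\lambda_n$ are continuous by
H\"older's inequality, and $\sum_n\lambda(f^n)/n!$ converges for every $f$.
So $\lambda$ is analytic. Every continuous seminorm is dominated by some
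$c\|\cdot\|_k$. For the indicator function of $[0,\varepsilon]$, the estimate
\eqref{eq:cauchy} would thus give
$\varepsilon\le C\,n!\,c^n\varepsilon^{n/k}$, which is false for $n=k+1$ and small
$\varepsilon$. Hence $\lambda$ does not come from an analytic vector.
\end{ex}

\subsection*{Representations without a cyclic vector}

The general case follows by gluing cyclic pieces.

\begin{thm}[Integrability of representations]\label{thm:rep}
Let $G$ be a $1$-connected BCH--Lie group, $(\rho,\cD)$ a $*$-representation of
$\g$, and $\cH$ the completion of $\cD$. Suppose that one of the following holds.
\begin{description}
\item[\rm(a)] $\g$ is Fr\'echet and, for each $v\in\cD$, the map $x\mapsto xv$ is
continuous and $\sum_n\|x^nv\|/n!$ converges on some $0$-neighborhood.
\item[\rm(b)] For each $v\in\cD$, the series $\sum_nx^nv/n!$ defines an analytic
$\cH$-valued function on some $0$-neighborhood.
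\end{description}
Then there is a unique unitary representation $(\pi,\cH)$ of $G$ such that the
vectors in $\cD$ are smooth and $\dd\pi(x)|_\cD=\rho(x)$ for $x\in\g$. These
vectors are in fact analytic.
\end{thm}

\begin{proof}
First, each $\lambda_v$ is uniformly analytic. In case (b) this follows from
Proposition~\ref{prop:unif}(b), applied to
$\phi(\exp x):=\sum_n\lambda_v(x^n)/n!$. In case (a), the form
$$\lambda_v(x_1\cdots x_n)=(-1)^{j-1}\la x_j(x_{j+1}\cdots x_nv),\,x_{j-1}\cdots x_1v\ra$$
is continuous in each $x_j$. By the Banach--Steinhaus Theorem, separately
continuous multilinear forms on Fr\'echet spaces are continuous. So $\lambda_v$ is
analytic, and Proposition~\ref{prop:unif}(a) applies.

Theorem~\ref{thm:main} now provides a representation $\pi_v$ on each subspace
$\cH_v:=\overline{U_\C(\g)v}$ of $\cH$. For $v,w\in\cD$, the analytic function
$f(g):=\la\pi_v(g)v,\pi_w(g)w\ra$ satisfies
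$$(x^nf)(\1)=\sum_{k=0}^n\binom nk\la x^kv,x^{n-k}w\ra=(1-1)^n\la x^nv,w\ra=0
\quad\mbox{for}\quad n\ge1,$$
so it is constant by Lemma~\ref{lem:powers}(b). The map $v\mapsto\pi_v(g)v$
therefore preserves scalar products. Hence it is linear and extends to an isometry
$\pi(g)$ of $\cH$. For $w\in U_\C(\g)v$, the orbit maps of $w$ under $\pi_v$ and
$\pi_w$ agree by Lemma~\ref{lem:powers}(b), so that $\pi(g)|_{\cH_v}=\pi_v(g)$.
Since the subspaces $\cH_v$ cover $\cD$, it follows that $\pi$ is a unitary
representation with the stated properties.

If $\pi'$ is another one and $v\in\cD$, then $\gamma(t):=\pi'(\exp tx)v$ satisfies
$\|\gamma^{(n)}(t)\|=\|x^nv\|$ for all $t$. By \eqref{eq:norm} and Taylor's formula,
$\gamma$ is analytic, hence determined by the vectors $\gamma^{(n)}(0)=x^nv$. As
$\exp\g$ generates $G$, we get $\pi'=\pi$.
\end{proof}

\begin{rem}
Case (a) contains \cite[Thm.~6.8(a)]{Ne11}. In \cite[Thm.~6.8(b)]{Ne11} all
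exponential series converge on one $0$-neighborhood, and the proof uses that their
sums are analytic there (see \cite[Lemma~6.7]{Ne11}). Case (b) keeps the analyticity
and drops the common neighborhood. For general $\g$, convergence and continuity of
$x\mapsto xv$ alone would not suffice. If $\g$ in Example~\ref{ex:arens} carries
only the $L^2$-norm, then both hold, but $f\mapsto\rho(f)^21$ is discontinuous, so
that $1$ cannot be a smooth vector.
\end{rem}

\section{Local positive definite functions}\label{sec:5}

We finish by deducing \cite[Thm.~7.3]{Ne11}, without its assumption that $G$ is
Fr\'echet.

\begin{defn}
For $V\subseteq G$, a function $\phi\colon VV^{-1}\to\C$ is {\it positive definite}
if $\sum_{\alpha,\beta}b_\alpha\overline{b_\beta}\,\phi(g_\alpha g_\beta^{-1})\ge0$
for all finite families $g_\alpha\in V$, $b_\alpha\in\C$.
\end{defn}

\begin{thm}[Extension Theorem]\label{thm:ext}
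Let $V$ be a connected open $\1$-neighborhood in a $1$-connected BCH--Lie group
$G$. Every analytic positive definite function $\phi$ on $VV^{-1}$ has a unique
analytic extension to $G$, and this extension is positive definite.
\end{thm}

\begin{proof}
The functional $\lambda(D):=(D\phi)(\1)$ is uniformly analytic by
Proposition~\ref{prop:unif}(b). Write $D\in U_\C(\g)$ as $\sum_jc_jx_j^{n_j}$, using
Lemma~\ref{lem:powers}(a). Then \eqref{eq:partial} gives
$$\lambda(DD^*)=\sum_{j,k}c_j\overline{c_k}\;
\partial_s^{n_j}\partial_t^{n_k}\big|_{s=t=0}\,
\phi\big(\exp(sx_j)\exp(tx_k)^{-1}\big).$$
Replacing the derivatives by difference quotients with a small step $\varepsilon$
turns the right hand side into
$\sum_{\alpha,\beta}b_\alpha\overline{b_\beta}\,\phi(g_\alpha g_\beta^{-1})\ge0$,
where
$$g_{(j,l)}=\exp(l\varepsilon x_j),\qquad
b_{(j,l)}=c_j\,\varepsilon^{-n_j}(-1)^{n_j-l}\binom{n_j}{l},\qquad 0\le l\le n_j.$$
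Letting $\varepsilon\to0$ shows that $\lambda$ is positive. With $\pi$ and $v$ from
Theorem~\ref{thm:main}, the function $\tilde\phi(g):=\la\pi(g)v,v\ra$ is analytic
and positive definite on $G$, and $(x^n\tilde\phi)(\1)=\lambda(x^n)=(x^n\phi)(\1)$.
Since $VV^{-1}$ is open and connected, Lemma~\ref{lem:powers}(b) shows that
$\tilde\phi$ extends $\phi$. The same lemma gives uniqueness.
\end{proof}

\end{document}
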